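\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tP}{\tilde P}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cL}{{\cal L}}
\newcommand{\End}{{\rm End}\,}

\begin{document}

\begin{center}
{\large\bf Finite gap variants of Haldane-Shastry spin chain and\\
completeness of their extended $Y(gl_M)$ Yangian symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}

We determine all spin Hamiltonians which commute with the monodromy matrix of
Haldane-Shastry (HS) type, when the sites are placed arbitrarily on a circle
and carry arbitrary real momenta. They are the polynomials in a set of commuting
projectors, one for each closed gap in the spectrum of the classical Lax matrix,
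and we obtain these projectors explicitly as sums over cyclic permutations. A
configuration with $g$ open gaps gives an exactly solvable chain with at most
$(g+2)$-spin interactions, the HS chain being the case $g=0$. Conversely, every
operator which commutes with the projectors belongs to the Yangian. These
results hold for every `anyon like' representation of the permutation algebra,
and so for the standard, multi-parameter deformed and nonstandard $Y(gl_M)$
Yangians alike. The same calculation gives a closed formula for all higher
Hamiltonians of the HS chain and of the spin Calogero-Sutherland model.

\section{Introduction}

Among spin chains with long ranged interactions, the Haldane-Shastry (HS) chain
[1] is distinguished by an exact $Y(gl_M)$ Yangian symmetry at finite length [2].
It inherits this symmetry from the spin Calogero-Sutherland (CS) model, when the
particles of that model are frozen at equidistant points of a circle [3,4].

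Basu-Mallick [5] extended the symmetry to `anyon like' representations of the
permutation algebra. Let $V={\mathbb C}^M$, and let $Q$ be any matrix on
$V\otimes V$ such that
\begin{equation}
Q_{12}Q_{13}Q_{23}=Q_{23}Q_{13}Q_{12},\qquad Q_{12}Q_{21}=1 .
\label{Q}
\end{equation}
If $P$ is the ordinary spin exchange, the operators
$\tP_{i,i+1}=Q_{i,i+1}P_{i,i+1}$ generate a representation
$\sigma\mapsto\tP_\sigma$ of $S_N$ on $W=V^{\otimes N}$. For distinct numbers
$z_1,\dots,z_N$ on the unit circle and real numbers $p_1,\dots,p_N$, put
$\theta_{ij}=z_i/(z_i-z_j)$ and $h_{ij}=\theta_{ij}\theta_{ji}$. The classical
and quantum Lax matrices are
\begin{equation}
L_{ij}=\delta_{ij}p_i+(1-\delta_{ij})\theta_{ij},\qquad
\cL_{ij}=\delta_{ij}p_i+(1-\delta_{ij})\theta_{ij}\tP_{ij},
\label{Lax}
\end{equation}
and the monodromy matrix, with an auxiliary copy of $V$ labelled $0$, is
\begin{equation}
T^0(u)=\Omega_0+\sum_{n\ge0}\frac{1}{u^{n+1}}\sum_{i,j=1}^N
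{\mathbb P}_{0i}\,(\cL^n)_{ij}.
\label{T}
\end{equation}
Here $\Omega_0=Q_{01}Q_{02}\cdots Q_{0N}$, and ${\mathbb P}_{0i}$ is the same
product with $Q_{0i}$ replaced by $P_{0i}$. We denote by $\cY$ the unital algebra
of operators on $W$ generated by the entries of all modes of (\ref{T}),
including $\Omega_0$. The main result of [5] concerns the regular polygon,
$z_j=e^{2\pi{\rm i}j/N}$ and $p_j=0$. It says that $\cY$ is then a realisation of
an extended (multi-parameter deformed or nonstandard) Yangian, and commutes with
\begin{equation}
\cH_{HS}=\sum_{i<j}\frac{\tP_{ij}-1}{2\sin^2\frac{\pi}{N}(i-j)} .
\label{HS}
\end{equation}

Much more is known about the regular polygon for special choices of $Q$. The
Yangian multiplets and their degeneracies have been studied in detail in the
standard and supersymmetric cases [3,6,7], and for a nonstandard $Y(gl_2)$ in
[8]. Talstra and Haldane [9] gave a procedure which generates the higher Yangian
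invariant Hamiltonians. They carried it out up to four-spin interactions, and
expected that a simpler technique should exist. Explicit higher Hamiltonians are
available for the $q$-deformed chain [10], but we know of no closed formula for
the isotropic ones at general order; see [11] for a recent account.

Less is known away from the regular polygon. Pasquier [12] remarked that the
underlying Hecke algebra representation should be irreducible for general
positions. Liashyk, Reshetikhin and Sechin [13] let the spins evolve over an
arbitrary classical trajectory, and recovered the HS chain at the common fixed
point of all classical flows. The inhomogeneous chains of [4,14] require an
external potential, and their symmetry is not realised by (\ref{T}). So it is
natural to ask for which $(z,p)$ the algebra $\cY$ is the symmetry of some spin
chain, what the possible Hamiltonians are, and whether $\cY$ is their whole
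symmetry. In this article we answer these questions for every solution of
(\ref{Q}).

The answer depends on the eigenvalues $\lambda_1>\dots>\lambda_N$ of $L$, which
are known to satisfy $\lambda_k-\lambda_{k+1}\ge1$ [15,16]. We call the $k$-th
gap \emph{closed} if equality holds, and \emph{open} otherwise. Let $\Gamma$ be
the set of closed gaps. The $g=N-1-|\Gamma|$ open gaps divide the eigenvalues
into $g+1$ \emph{bands}. For a cycle $C=(i_1\,i_2\dots i_r)$ of length
$|C|=r\ge2$ we write
\[
\theta_C=\theta_{i_1i_2}\theta_{i_2i_3}\cdots\theta_{i_ri_1},\qquad
\tP_C=\tP_{i_1i_2}\tP_{i_2i_3}\cdots\tP_{i_{r-1}i_r}.
\]
Let $\chi(u)=\det(u-L)$, and let $\chi_C(u)$ be the same determinant with the
rows and columns $i_1,\dots,i_r$ deleted. Summing once over each cycle in $S_N$,
we define
\begin{equation}
m_a=\sum_C\theta_C\,\frac{\chi_C(\lambda_a)}{\chi'(\lambda_a)}\,(1-\tP_C),
\qquad n_k=m_k-m_{k+1}\quad(k\in\Gamma).
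\label{n}
\end{equation}
Our main results are the following.

\medskip\noindent
(A) \emph{The $n_k$ commute and satisfy $n_k^2=n_k$. For $\mu\subseteq\Gamma$,
let $\cE_\mu\subseteq W$ be the subspace on which $n_k=1$ for $k\in\mu$ and
$n_k=0$ otherwise. Its dimension is given by eqn.(\ref{dim}).}

\medskip\noindent
(B) \emph{If $\Gamma$ is not empty, there is an explicit Hamiltonian with at
most $(g+2)$-spin interactions which equals
$\sum_{k\in\Gamma}\varepsilon_kn_k$, with all $\varepsilon_k$ real and nonzero.
It is Hermitian when $Q$ is unitary.}

\medskip\noindent
(C) \emph{The matrix (\ref{T}) realises the extended Yangian, and}
\begin{equation}
\cY=\bigoplus_{\mu\subseteq\Gamma}\End\cE_\mu .
\label{main}
\end{equation}
\emph{Hence an operator commutes with $\cY$ if and only if it is a polynomial
in the $n_k$, and it commutes with all $n_k$ if and only if it lies in $\cY$.}

\medskip\noindent
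By an $r$-spin interaction we mean a term $\tP_\sigma$ in which $\sigma$ moves
$r$ sites. The regular polygon has $g=0$, and the result of [5] is the inclusion
of the left side of (\ref{main}) in the right side for that case.

In sec.2 we derive a cycle expansion for the conserved quantities of the spin CS
model. In sec.3 we use its classical limit to prove (A) and (B). Sec.4 contains
the proof of (C). No particular form of $Q$ is assumed in these sections. In
sec.5 we work out examples, among them a three-spin chain with continuously
adjustable sites. Sec.6 contains some concluding remarks.

\section{Cycle expansion for conserved quantities of spin CS models}

In this section $z_i$ and $p_i$ are operators with
$[p_i,z_j]=\hbar\,\delta_{ij}z_j$ and $[z_i,z_j]=[p_i,p_j]=0$. The number $\hbar$
is the inverse of the CS coupling constant, and may be zero. We allow inverses
of $z_i$ and $z_i-z_j$, and adjoin coordinate permutations $K_\sigma$ satisfying
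$K_\sigma K_\tau=K_{\sigma\tau}$, $K_\sigma z_i=z_{\sigma(i)}K_\sigma$ and
$K_\sigma p_i=p_{\sigma(i)}K_\sigma$. The Dunkl and Cherednik operators
\begin{equation}
D_i=p_i+\sum_{j\ne i}\theta_{ij}K_{ij},\qquad d_i=D_i-\sum_{j<i}K_{ij}
\end{equation}
obey the well known relations [3,17]
\begin{gather}
K_\sigma D_i=D_{\sigma(i)}K_\sigma,\qquad [D_i,D_j]=(D_i-D_j)K_{ij},
\label{DD}\\
[d_i,d_j]=0,\qquad d_is_i-s_id_{i+1}=1,\qquad [d_j,s_i]=0\quad(j\ne i,i+1),
\label{Hecke}
\end{gather}
where $s_i=K_{i,i+1}$. Eqn.(\ref{Hecke}) defines the degenerate affine Hecke
algebra, and implies that symmetric polynomials in the $d_i$ commute with all
$K_\sigma$. Our aim is to prove the identity
\begin{equation}
\prod_{i=1}^N(u-d_i)=\sum_{\sigma\in S_N}\ \prod_{i:\,\sigma(i)=i}(u-p_i)\
\prod_{C\in\sigma}\Big[-\theta_C\,(1+\hbar K_C^{-1})\Big],
\label{cyc}
\end{equation}
where $C$ runs over the cycles of $\sigma$ of length at least two. The factors
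in each term involve disjoint sets of particles, so their order is immaterial.

We shall need the elementary relation
\begin{equation}
\theta_{ak}\theta_{kb}=\theta_{ab}\,(\theta_{ak}-\theta_{bk}).
\label{three}
\end{equation}
It shows that inserting a new index $k$ between consecutive entries $a,b$ of a
cycle $C$ multiplies $\theta_C$ by $\theta_{ak}-\theta_{bk}$. These factors add
up to zero around the cycle, so that
\begin{equation}
\sum_{C'\,=\,C\ \text{with}\ k\ \text{inserted}}\theta_{C'}=0 .
\label{ins}
\end{equation}
In particular, the sum of $\theta_C$ over all cycles on a fixed set of three or
more indices vanishes.

Let $F$ be the right hand side of (\ref{cyc}), and let $F_I$ be the same
expression for the particles in a subset $I$, with $F_\emptyset=1$. Put
$A_j=\theta_{1j}K_{1j}$. For a sequence $J=(j_1,\dots,j_r)$ of distinct elements
of $\{2,\dots,N\}$, let $\hat J$ be its complement in this set, and let
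\begin{equation}
A_J=A_{j_1}\cdots A_{j_r}
=\theta_{1j_1}\theta_{j_1j_2}\cdots\theta_{j_{r-1}j_r}K_{(1J)}^{-1},
\qquad A_\emptyset=1,
\end{equation}
where $(1J)$ is the cycle $(1\,j_1\dots j_r)$. We first show that
\begin{equation}
(u-D_1)\,B(u)=F,\qquad B(u)=\sum_JA_JF_{\hat J}.
\label{adj}
\end{equation}

Separating the cycle through an index $k\in I$ gives
\begin{equation}
F_I=(u-p_k)F_{I\setminus k}
-\sum_{k\in C\subseteq I}\theta_C(1+\hbar K_C^{-1})F_{I\setminus C}.
\label{rec}
\end{equation}
We apply this with $k=1$ on the right of (\ref{adj}). On the left we write
$D_1=p_1+\sum_kA_k$, and apply (\ref{rec}) to each term $A_kA_JF_{\hat J}$ with
$k\in\hat J$. Both sides then become sums of terms ending in $F_{\hat S}$, with
$S\subseteq\{2,\dots,N\}$. For $S=\emptyset$ both coefficients are $u-p_1$. For
$|S|=r\ge1$ the coefficient on the right is
\begin{equation}
-\sum_J\theta_{(1J)}-\hbar\sum_J\theta_{j_r1}A_J ,
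\label{target}
\end{equation}
where from now on $J$ runs over the orderings of $S$. The coefficient on the
left has four parts.

(i) Since $[p_1,\theta_{1j}]=\hbar\,\theta_{1j}\theta_{j1}$, the terms containing
momenta give
\[
\sum_J\big[(u-p_1)A_J-A_J(u-p_{j_1})\big]=-\hbar\sum_J\theta_{j_11}A_J .
\]

(ii) The terms $\hbar A_k\theta_CK_C^{-1}A_{J'}$ are labelled by pairs $(J,s)$
with $2\le s\le r$, through $k=j_s$, $C=(j_1\dots j_s)$ and
$J'=(j_{s+1},\dots,j_r)$. Moving $K_{1k}$ to the right and using (\ref{three}),
\[
A_k\theta_CK_C^{-1}A_{J'}
=\frac{\theta_{j_{s-1}1}\theta_{1j_s}}{\theta_{j_{s-1}j_s}}\,A_J
=(\theta_{j_{s-1}1}-\theta_{j_s1})A_J .
\]
The sum over $s$ is $(\theta_{j_11}-\theta_{j_r1})A_J$. So (i) and (ii) together
give the second term of (\ref{target}).

(iii) Next come the terms $-A_{j_s}A_J$, with $1\le s\le r$. For $s\ge2$ we have
\[
A_{j_s}A_{j_1}\cdots A_{j_s}
=\theta_{(1\,j_s\,j_1\dots j_{s-1})}\,K^{-1}_{(j_1\dots j_s)},
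\]
whose sum over the cyclic rotations of $j_1,\dots,j_s$ vanishes by (\ref{ins}).
The terms with $s=1$ give $-\sum_Jh_{1j_1}A_{j_2}\cdots A_{j_r}$.

(iv) Finally there are the terms $A_k\theta_CA_{J'}$, which occur only for
$r\ge2$. By (\ref{ins}) only transpositions $C=(k\,l)$ contribute. They give
$h_{1l}A_kA_{J'}$, and their sum cancels (iii).

Thus (iii) and (iv) add up to $-h_{1j_1}$ for $r=1$, and to zero for $r\ge2$. By
(\ref{ins}) this is the first term of (\ref{target}), and (\ref{adj}) is proved.

Now let $G$ be the difference of the two sides of (\ref{cyc}). Since $d_1=D_1$,
eqn.(\ref{adj}) shows that $G$ has $u-D_1$ as a left factor. As $G$ commutes with
all $K_\sigma$, it has every $u-D_i$ as a left factor. Suppose that $G\neq0$, and
write its part of highest degree in the momenta as
$\sum_\sigma G_\sigma(z,p)K_\sigma$. Then each $G_\sigma$ is divisible by every
$p_i$. This is impossible, because the terms of degree $N$ cancel in $G$. So
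(\ref{cyc}) holds.

On wave functions which are invariant under all $K_\sigma\tP_\sigma$, one may
replace $K_C^{-1}$ by $\tP_C$ in (\ref{cyc}). The coefficients of the powers of
$u$ are then $N$ explicit commuting operators. They generate the spin CS
Hamiltonian
$\sum_id_i^2=\sum_ip_i^2+2\sum_{i<j}h_{ij}(1+\hbar\tP_{ij})$ and all its higher
partners $\sum_id_i^n$. So (\ref{cyc}) is a spin version of Sekiguchi's
generating operator [18]. At $\hbar=0$ it reduces to
\begin{equation}
\prod_{i=1}^N(u-d_i)=\chi(u),
\label{class}
\end{equation}
a relation which was used for $p=0$ in [3,9].

\section{Lax spectrum and conserved quantities for finite gap spin chains}

We now put $\hbar=0$ and fix a point $x=(z,p)$ as in sec.1. Let us first recall
the classical facts which we need [15,16]. The matrix $L$ is Hermitian. With
$Z={\rm diag}(z_i)$, all entries of $L+1-Z^{-1}LZ$ are equal to one. So $L+1$ is a
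positive rank one perturbation of a matrix with the same spectrum as $L$, and
interlacing gives $\lambda_k-\lambda_{k+1}\ge1$. The eigenvalues are therefore
simple and depend smoothly on $p$. A closed gap is at its minimum, so that
\begin{equation}
\frac{\partial\lambda_k}{\partial p_i}=\frac{\partial\lambda_{k+1}}{\partial p_i}
\qquad(k\in\Gamma,\ \ 1\le i\le N).
\label{crit}
\end{equation}

Let $|x\rangle$ be a joint eigenvector of the operators $z_i,p_i$ with
eigenvalues given by $x$. The algebra of sec.2 acts on the space $\cM$ with
orthonormal basis $K_\sigma|x\rangle$, $\sigma\in S_N$; modules of this kind are
familiar from [12,19]. Since the $z_i$ are distinct, an operator on $\cM$ which
commutes with $z_1$ and with all $K_\sigma$ is a scalar.

On $\cM$ the $d_i$ are commuting Hermitian operators. By (\ref{class}), their
joint eigenvalues have the form $(\lambda_{w_1},\dots,\lambda_{w_N})$, where the
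word $w=w_1\dots w_N$ is a rearrangement of $1\dots N$. The corresponding
projector is $\prod_i\ell_{w_i}(d_i)$, where $\ell_a$ is the Lagrange polynomial
with $\ell_a(\lambda_b)=\delta_{ab}$. This projector is continuous in
$p\in{\mathbb R}^N$, so its rank is constant. If we scale a vector $p$ with
distinct entries to infinity, it tends to the projector on a single basis
vector. Hence $\cM$ has an orthonormal basis $|w\rangle$, with exactly one
vector for each word, such that $d_i|w\rangle=\lambda_{w_i}|w\rangle$.

The action of permutations in such a basis is found by a standard argument
[20]. By (\ref{Hecke}), the operator $s_i-(d_i-d_{i+1})^{-1}$ interchanges the
eigenvalues of $d_i$ and $d_{i+1}$. Since $s_i$ is unitary,
\begin{equation}
s_i|w\rangle=c\,|w\rangle+c'\,|w'\rangle,\qquad
c=\frac1{\lambda_{w_i}-\lambda_{w_{i+1}}},\qquad |c'|^2=1-c^2,
\label{Young}
\end{equation}
where $w'$ is $w$ with $w_i$ and $w_{i+1}$ interchanged. Thus $c'=0$ exactly when
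$\{w_i,w_{i+1}\}=\{k,k+1\}$ with $k\in\Gamma$. We define the \emph{motif} of a
word by
\[
\mu(w)=\{k\in\Gamma:\ k+1\ \text{stands to the left of}\ k\ \text{in}\ w\},
\]
and denote by $\cM_\mu$ the span of the $|w\rangle$ with motif $\mu$. By
(\ref{Young}), $\cM_\mu$ is invariant under all $K_\sigma$.

Any word can be turned into any other by adjacent interchanges, involving only
pairs of letters which the two words order differently. If the two motifs
agree, every such step has $c'\ne0$. Moreover, each $|w\rangle\langle w|$ is a
polynomial in the $d_i$. So the algebra $\cal A$ generated on $\cM$ by the $D_i$
and $K_\sigma$ is
\begin{equation}
{\cal A}=\bigoplus_{\mu\subseteq\Gamma}\End\cM_\mu .
\label{A}
\end{equation}

We also note that the symmetric vector $|{\rm sym}\rangle=\sum_\sigma
K_\sigma|x\rangle$ lies in $\cM_\emptyset$. Indeed, if it has a nonzero component
along $|w\rangle$, then by (\ref{Young}) it has one along every word with the same
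motif. A nonempty motif $\mu$ is realised by a word in which $k+1$ immediately
precedes $k$ for all $k\in\mu$. Some $s_i$ acts on that word as $-1$, so this
component must vanish.

For $k\in\Gamma$, let $\hat n_k$ be the projector on the sum of the $\cM_\mu$
with $k\in\mu$. It commutes with $\cal A$ and annihilates $|{\rm sym}\rangle$. We
shall identify it through its commutation relation with $z_1$. One checks
directly that
\[
D_1z_1=z_1\Big(D_1-\sum_{j\ne1}K_{1j}\Big),\qquad
(D_i-K_{1i})\,z_1=z_1D_i\quad(i\ne1).
\]
Hence $\Phi=z_1K_{(1\,2\dots N)}$, which is the classical limit of the raising
operator of [21], satisfies $d_1\Phi=\Phi d_N$ and $d_i\Phi=\Phi d_{i-1}$ for
$i>1$. So $\Phi$ moves the last letter of a word to the front, up to a phase.
This raises the eigenvalue of $\hat n_k$ if that letter is $k+1$, lowers it if
the letter is $k$, and otherwise leaves it unchanged. Therefore
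\begin{equation}
\hat n_k-z_1\hat n_kz_1^{-1}=\ell_{k+1}(D_1)-\ell_k(D_1).
\label{nz}
\end{equation}

Next consider the operators
\[
\hat m_a=\sum_C\theta_C\frac{\chi_C(\lambda_a)}{\chi'(\lambda_a)}(1-K_C^{-1})
\]
on $\cM$. They too commute with all $K_\sigma$ and annihilate
$|{\rm sym}\rangle$. Only the cycles $C=(1J)$ fail to commute with $z_1$, and for
them
\[
\theta_C\,(K_C^{-1}-z_1K_C^{-1}z_1^{-1})
=\theta_C\Big(1-\frac{z_1}{z_{j_r}}\Big)K_C^{-1}=A_J .
\]
At $\hbar=0$ we have $F_{\hat J}=\chi_{(1J)}(u)$ for $J\ne\emptyset$, while the
term $J=\emptyset$ of $B(u)$ is $-\partial\chi(u)/\partial p_1$. Also,
(\ref{adj}) reads $B(u)=\chi(u)(u-D_1)^{-1}$, so that
$B(\lambda_a)=\chi'(\lambda_a)\ell_a(D_1)$. Consequently
\begin{equation}
\hat m_a-z_1\hat m_az_1^{-1}=\frac{\partial\lambda_a}{\partial p_1}-\ell_a(D_1).
\label{mz}
\end{equation}
The first term on the right is a diagonal operator, whose entries are the
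numbers $\partial\lambda_a/\partial p_i$ at $x$. From (\ref{crit}), (\ref{nz}) and
(\ref{mz}) we see that $\hat m_k-\hat m_{k+1}-\hat n_k$ commutes with $z_1$. So it
is a scalar, and by applying it to $|{\rm sym}\rangle$ we obtain
\begin{equation}
\hat n_k=\hat m_k-\hat m_{k+1}\qquad(k\in\Gamma).
\label{nm}
\end{equation}

To pass to the spins, let $\cF\subseteq\cM\otimes W$ be the image of the projector
\[
e=\frac1{N!}\sum_{\sigma\in S_N}K_\sigma\tP_\sigma .
\]
We identify $W$ with $\cF$ through
$v\mapsto\sum_\sigma K_\sigma|x\rangle\otimes\tP_\sigma v$, the inverse map being
$\langle x|$. An operator which commutes with all $K_\sigma\tP_\sigma$ preserves
$\cF$. Its action on $W$ is found by moving coordinate permutations to the
right, replacing $K_\sigma^{-1}$ by $\tP_\sigma$, and evaluating at $x$. This is
the projection used in [3,5], and it sends $\hat m_a$ to $m_a$. By (\ref{nm}), the
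operators $n_k$ of (\ref{n}) are therefore commuting projectors, and
\begin{equation}
\cE_\mu=e\,(\cM_\mu\otimes W).
\label{E}
\end{equation}

To complete the proof of (A) we compute $\dim\cE_\mu$. Let $b_n$ be the
dimension of the subspace of $V^{\otimes n}$ on which all $\tP_{i,i+1}$ equal one.
For $\nu\subseteq\Gamma$, cut the word $1\,2\dots N$ at the open gaps and at the
elements of $\nu$. If the pieces have lengths $l_1,\dots,l_s$, put
$b(\nu)=b_{l_1}\cdots b_{l_s}$. The assignments $d_i\mapsto\lambda_i$, and
$s_i\mapsto1$ for $i\in\Gamma\setminus\nu$, define a one dimensional
representation of a parabolic subalgebra of (\ref{Hecke}). Let $I_\nu$ be the
induced module. As a representation of $S_N$ it is induced from the trivial
representation of $S_{l_1}\times\dots\times S_{l_s}$, so the $S_N$ invariant
subspace of $I_\nu\otimes W$ has dimension $b(\nu)$.

We use two standard facts [22]. The joint eigenvalues of the $d_i$ on $I_\nu$
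are given by the shuffles of the pieces, each occurring once. Also, the
composition factors of a finite dimensional module are determined by its joint
eigenvalues with multiplicities. The shuffles are exactly the words with
$\mu(w)\subseteq\nu$, so the composition factors of $I_\nu$ are the $\cM_\mu$ with
$\mu\subseteq\nu$. Hence $\sum_{\mu\subseteq\nu}\dim\cE_\mu=b(\nu)$, that is,
\begin{equation}
\dim\cE_\mu=\sum_{\nu\subseteq\mu}(-1)^{|\mu|-|\nu|}\,b(\nu).
\label{dim}
\end{equation}

We now turn to (B). A single $n_k$ contains long cycles, but these cancel in
suitable linear combinations. For a real polynomial $f$ we define
\begin{equation}
\cH_f=\sum_{a=1}^Nf(\lambda_a)\,m_a
=\sum_C\theta_C\left(\oint\frac{du}{2\pi{\rm i}}\,
f(u)\frac{\chi_C(u)}{\chi(u)}\right)(1-\tP_C),
\label{Hf}
\end{equation}
where the contour is a large circle. Since $\chi_C/\chi\sim u^{-|C|}$ at
infinity, only cycles with $|C|\le\deg f+1$ occur. The integral is real and
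$\overline{\theta_C}=\theta_{C^{-1}}$, so $\cH_f$ is Hermitian for unitary $Q$.
Suppose that
\begin{equation}
\sum_{\lambda_a\,\in\,\text{band}}f(\lambda_a)=0\qquad
\text{for each of the $g+1$ bands.}
\label{band}
\end{equation}
Then summation by parts gives
\begin{equation}
\cH_f=\sum_{k\in\Gamma}\varepsilon_k\,n_k,\qquad
\varepsilon_k=\sum_{a=1}^kf(\lambda_a).
\label{spec}
\end{equation}

Condition (\ref{band}) forces $f$ to vanish somewhere in the closed interval
spanned by each band. So it has no nonzero solution of degree at most $g$, and
hence it has a unique monic solution of degree $g+1$. This solution has exactly
one zero in each interval, and that zero is simple. Along a band with more than
one element, the values of $f$ therefore change sign exactly once, and their
proper partial sums do not vanish. Thus $\varepsilon_k\ne0$ for all $k\in\Gamma$,
which proves (B). We call this $\cH_f$ the \emph{$g$-gap chain}.

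By (\ref{dim}) and (\ref{spec}), its partition function is
\begin{equation}
{\rm tr}\,q^{\cH_f}=\sum_{\nu\subseteq\Gamma}b(\nu)
\prod_{k\in\nu}q^{\varepsilon_k}
\prod_{k\in\Gamma\setminus\nu}(1-q^{\varepsilon_k}).
\label{Z}
\end{equation}
For $g=0$, with standard or supersymmetric spins, this is the formula of [7].
For $g>0$ it factorises over the bands, although the Hamiltonian couples all
$N$ sites.

\section{Extended $Y(gl_M)$ Yangian symmetry in finite gap spin chains}

We first express the monodromy matrix through permutations. Let $\tP$ also
denote the representation of $S_{N+1}$ on $V\otimes W$, with factors labelled
$0,1,\dots,N$. The operator $\Sigma=P_{01}P_{12}\cdots P_{N-1,N}$ is the ordinary
flip $W\otimes V\to V\otimes W$. For any matrices $X^{(i)}$ on $V\otimes V$,
\begin{equation}
X^{(1)}_{01}X^{(2)}_{02}\cdots X^{(N)}_{0N}\,\Sigma
=(X^{(1)}P)_{01}(X^{(2)}P)_{12}\cdots(X^{(N)}P)_{N-1,N}.
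\label{flip}
\end{equation}
In particular $\Omega_0\Sigma=\tP_{01}\tP_{12}\cdots\tP_{N-1,N}$, and
${\mathbb P}_{0i}\Sigma$ is the same product with its $i$-th factor omitted. It
follows that ${\mathbb P}_{0i}=\tP_{0i}\Omega_0$, and that $\Omega_0$ commutes with
$\tP_\sigma$ for $\sigma\in S_N$. For $\Psi\in\cF$ we have
$K_{ij}D_i^n\Psi=\tP_{ij}D_j^n\Psi$, and so by induction
$\langle x|D_i^n\Psi=\sum_j(\cL^n)_{ij}\langle x|\Psi$. Hence (\ref{T}) is the
restriction to $V\otimes\cF$ of
\begin{equation}
T^0(u)=\Big(1+\sum_{i=1}^N\frac{\tP_{0i}}{u-D_i}\Big)\Omega_0 .
\label{TD}
\end{equation}
This operator commutes with the $\hat n_k$. So the left side of (\ref{main}) is
contained in the right side.

The Yangian relations follow as in [3,5]; we include the short argument. For
$i\ge j$, let $G_{ij}=(u-D_i+\sum_{l<j}K_{il})^{-1}$. Then $G_{jj}=(u-d_j)^{-1}$.
For $i>j$ this commutes with $G_{i,j+1}$, and $G_{jj}K_{ij}=K_{ij}G_{ij}$. Using
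$\tP_{0j}\tP_{0i}=\tP_{0i}\tP_{ij}$, we find on $V\otimes\cF$ that
\[
\tP_{0j}G_{jj}\,\tP_{0i}G_{i,j+1}=\tP_{0i}G_{i,j+1}K_{ij}G_{ij}
=\tP_{0i}(G_{ij}-G_{i,j+1}).
\]
Descending induction on $j$ then gives
$\prod_{i\ge j}(1+\tP_{0i}G_{ii})=1+\sum_{i\ge j}\tP_{0i}G_{ij}$ on this space,
with $i$ increasing from left to right in the product. Taking $j=1$ and using
(\ref{flip}), we obtain
\[
T^0(u)=\frac{R_{01}(u-d_1)}{u-d_1}\cdots\frac{R_{0N}(u-d_N)}{u-d_N},
\qquad R(u)=uQ+P .
\]
The $d_i$ commute, and $R(u)$ solves the Yang-Baxter equation by (\ref{Q}) [5].
Therefore
\begin{equation}
R_{00'}(u-v)\,T^0(u)\,T^{0'}(v)=T^{0'}(v)\,T^0(u)\,R_{00'}(u-v),
\end{equation}
which is the defining relation of the extended Yangian.

Our remaining aim is the opposite inclusion in (\ref{main}). By (\ref{A}) and
(\ref{E}), it is enough to show that
\begin{equation}
e\,({\cal A}\otimes\End W)\,e\subseteq\cY .
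\label{onto}
\end{equation}
For $Q=1$ this is a known property of Drinfeld's functor [23]. The following
argument uses only (\ref{Q}). The idea is to take $N$ auxiliary spaces and
exchange all of them with the sites of the chain.

Consider $V^{\otimes r}\otimes W$, with factors labelled
$\bar1,\dots,\bar r,1,\dots,N$, and the representation $\tP$ of $S_{r+N}$ on it.
Let $\tilde\Sigma_r$ represent the permutation which moves the last $r$ factors
to the front, keeping their order. We regard it as a map
$W\otimes V^{\otimes r}\to V^{\otimes r}\otimes W$. Let $O$ be a linear combination
of products of the $\tP$'s and $D_i$'s which is invariant under relabelling of
the sites $1,\dots,N$. Then $O\tilde\Sigma_r$ maps $\cF\otimes V^{\otimes r}$ to
$V^{\otimes r}\otimes\cF$. So it is an $M^r\times M^r$ matrix whose entries are
operators on $\cF$. We call $O$ \emph{admissible} if all these entries lie in
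$\cY$.

Put $t^{(n)}_r=\sum_i\tP_{\bar ri}D_i^n$. Since $\tilde\Sigma_1=\Omega_0\Sigma$,
eqn.(\ref{TD}) shows that $1$ and $t_1^{(n)}$ are admissible for $r=1$. Two rules
produce further admissible operators. First, multiplying $O$ on either side by
a permutation of the auxiliary labels preserves admissibility, since it only
takes linear combinations of entries. Secondly, if $O$ is admissible for $r-1$
auxiliary spaces, then $O$ and $t_r^{(n)}O$ are admissible for $r$ of them.
Indeed,
\[
t^{(n)}_r\,O\,\tilde\Sigma_r
=\big(1^{\otimes(r-1)}\otimes t_1^{(n)}\tilde\Sigma_1\big)
\big(O\tilde\Sigma_{r-1}\otimes1\big),
\]
and each entry of the right hand side is a product of entries of its two
factors. The same equation holds with $t^{(n)}$ replaced by $1$. This is the
place where the entries of $\Omega_0$ are needed.

For a polynomial $\phi$ in noncommuting variables $y_1,\dots,y_r$, define
\[
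O_r(\phi)=\sum_{i_1,\dots,i_r\ \text{distinct}}
\tP_{\bar1i_1}\cdots\tP_{\bar ri_r}\;\phi(D_{i_1},\dots,D_{i_r}).
\]
We claim that every $O_r(\phi)$ with $r\le N$ is admissible. This is true for
$r=1$; assume it for $r-1$. If $\phi$ does not contain $y_r$, then separating the
coincident site indices gives
\[
t_r^{(n)}O_{r-1}(\phi)=O_r(y_r^n\phi)
+\sum_{j<r}O_{r-1}(y_j^n\phi)\,\tP_{\bar j\bar r}.
\]
So $O_r(y_r^n\phi)$ is admissible. Any other monomial can be brought to this form
by commuting variables. By (\ref{DD}) we have, on $V^{\otimes r}\otimes\cF$,
\[
O_r\big(\phi\,[y_j,y_l]\,\psi\big)
=\tP_{\bar j\bar l}\;O_r\big(\phi\,(y_j-y_l)\,\psi'\big)
\]
for arbitrary $\phi$ and $\psi$, where $\psi'$ is $\psi$ with $y_j$ and $y_l$
interchanged. The polynomial on the right has lower degree, so induction on the
degree proves the claim.

Now take $r=N$. The product $\tP_{\bar11}\cdots\tP_{\bar NN}$ equals
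$\tilde\Sigma_N$, and $\tilde\Sigma_N^2=1$. The operator $O_N(\phi)$ is the sum of
the conjugates of $\phi(D_1,\dots,D_N)\tilde\Sigma_N$ by all $K_\sigma\tP_\sigma$
with $\sigma\in S_N$, and the latter act trivially on $V^{\otimes N}\otimes\cF$.
Hence, on $\cF\otimes V^{\otimes N}$,
\begin{equation}
O_N(\phi)\,\tilde\Sigma_N=N!\;e\;\phi(D_1,\dots,D_N)\;{\rm id}.
\end{equation}
Here id is the identity of $V^{\otimes2N}$, read as a map
$W\otimes V^{\otimes N}\to V^{\otimes N}\otimes W$. Its entry between an incoming
auxiliary basis state $|\beta\rangle$ and an outgoing one $\langle\alpha|$ is the
matrix unit $|\beta\rangle\langle\alpha|$ on $W$. Therefore $\cY$ contains
$e\,(\phi(D)\otimes X)\,e$ for every $\phi$ and every $X\in\End W$. Since
$\cal A$ is spanned by the $\phi(D)K_\sigma$, and $K_\sigma e=\tP_\sigma^{-1}e$,
we obtain (\ref{onto}). This completes the proof of (C).

It follows that the nonzero $\cE_\mu$ are irreducible and mutually inequivalent
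Yangian multiplets. If all gaps are open, $\cY$ is the whole of $\End W$ and no
nontrivial Hamiltonian commutes with it. A Hamiltonian (\ref{spec}) has $\cY$ as
its full symmetry algebra exactly when different nonzero multiplets have
different energies. This holds, for example, for $\sum_{k\in\Gamma}2^kn_k$.

\section{Examples of finite gap spin chains}

Configurations with prescribed gaps are obtained by reversing the argument at
the beginning of sec.3 [15,16]. Let $\Lambda={\rm diag}(\lambda_a)$ be real, and
let $U$ be a unitary matrix such that
\begin{equation}
{\rm rank}\,(\Lambda+1-U^{-1}\Lambda U)=1 .
\label{rank}
\end{equation}
The matrix in brackets is Hermitian with trace $N$, so it has the form
$\xi\xi^\dagger$. In an orthonormal eigenbasis of $U$, with eigenvalues $z_i$, its
diagonal entries are one. We may thus choose the phases so that all $\xi_i=1$.
The off-diagonal entries then show that the $z_i$ are distinct, and that
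$\Lambda$ takes the form $L$ of (\ref{Lax}) in this basis.

Such a $U$ exists whenever all $\lambda_k-\lambda_{k+1}\ge1$. Indeed, in the
original basis we can take $|\xi_a|^2=\chi(\lambda_a+1)/\chi'(\lambda_a)\ge0$,
where $\chi(u)=\prod_a(u-\lambda_a)$. The partial fraction expansion of
$\chi(u)/\chi(u-1)$ then shows that $\Lambda+1-\xi\xi^\dagger$ has the same
spectrum as $\Lambda$. So every set $\Gamma$ occurs. Apart from a rotation of the
circle and a common shift of the momenta, the configurations with a given
$\Gamma$ depend on $2g$ real parameters [16].

For $g=0$ we take $\lambda_a=(N+1)/2-a$, and let $U$ be the cyclic shift. This
gives the regular polygon with $p=0$. Constants in $f$ do not contribute to
(\ref{Hf}), so (\ref{band}) can always be arranged, and every $\cH_f$ commutes
with $\cY$. For $f=u$ we recover (\ref{HS}):
\[
\cH_{HS}=-2\cH_u=-\sum_{k=1}^{N-1}k(N-k)\,n_k .
\]
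For $f=u^{r-1}$, eqn.(\ref{Hf}) is a closed formula for the $r$-spin conserved
quantity of this chain. By (\ref{ins}), only products of disjoint transpositions
contribute to the determinants $\chi$ and $\chi_C$. Since
$\sum_{j\ne i}h_{ij}=(N^2-1)/12$, we find for instance
\begin{align}
\cH_{u^3}&=\sum_{|C|=4}\theta_C(1-\tP_C)
+\sum_{i<j}h_{ij}\Big(\frac{N^2-1}{6}-h_{ij}\Big)(1-\tP_{ij}),\\
\cH_{u^4}&=\sum_{|C|=5}\theta_C(1-\tP_C)\nonumber\\
&\quad+\sum_{C=(ijk)}\theta_C\Big(\frac{N^2-1}{4}-h_{ij}-h_{jk}-h_{ki}\Big)
(1-\tP_C).
\end{align}
For $Q=1$, the operator $-4\cH_{u^3}$ is precisely the $H_4$ of [9].

For $g=1$, let the bands have sizes $N_1$ and $N_2=N-N_1$, and centres
$N_2\delta/N$ and $-N_1\delta/N$. Choose a complex number $\alpha$ with
$0<|\alpha|<1$, and put $\tau=\sqrt{1-|\alpha|^2}$. On the eigenvectors $v_a$ of
$\Lambda$ we define the unitary matrix
\[
Uv_1=\alpha v_{N_1}+\tau v_N,\qquad Uv_{N_1+1}=\tau v_{N_1}-\bar\alpha v_N,\qquad
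Uv_a=v_{a-1}\ \ \text{otherwise}.
\]
The matrix $U(\Lambda+1)-\Lambda U$ vanishes outside a $2\times2$ block, whose
determinant is $\tau^2(\delta^2-N^2/4)-|\alpha|^2N_1N_2$. So (\ref{rank}) holds for
\[
\delta=\sqrt{\frac{N^2}{4}+\frac{N_1N_2|\alpha|^2}{1-|\alpha|^2}} ,
\]
and the gap between the bands is open because $\delta>N/2$.

An eigenvector $\psi$ of $U$ with eigenvalue $z$ satisfies $\psi_{a+1}=z\psi_a$
inside each band, together with $(z^{N_1}-\alpha)\psi_1=\tau\psi_{N_1+1}$ and
$(z^{N_2}+\bar\alpha)\psi_{N_1+1}=\tau\psi_1$. Hence the sites $z_i$ are the roots of
\begin{equation}
z^N+\bar\alpha\,z^{N_1}-\alpha\,z^{N_2}-1=0 .
\end{equation}
The momenta are the expectation values of $\Lambda$ in these eigenvectors:
\begin{equation}
p_i=\delta\left(\frac{N_1\tau^2}{N_1\tau^2+N_2|z_i^{N_1}-\alpha|^2}
-\frac{N_1}{N}\right).
\end{equation}
The mean of $\lambda^2$ over a band of size $n$ and centre $c$ is
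$c^2+(n^2-1)/12$. So the monic quadratic solution of (\ref{band}) is
$f=u^2-\kappa u+{\rm const}$, with
\[
\kappa=\frac{(N_2-N_1)\,\delta}{N}-\eta,\qquad
\eta=\frac{N(N_2-N_1)}{12\,\delta}.
\]
Writing $z_j=e^{{\rm i}\varphi_j}$ and $S_{ij}=\sin\frac12(\varphi_i-\varphi_j)$,
we obtain from (\ref{Hf}) the one-gap chain
\begin{equation}
\cH=\sum_{i<j}\frac{p_i+p_j-\kappa}{4S_{ij}^2}\,(1-\tP_{ij})
-\frac{\rm i}{8}\sum_{i<j<k}\frac{[\tP_{ij},\tP_{jk}]}{S_{ij}S_{jk}S_{ki}} .
\label{onegap}
\end{equation}
It commutes with the extended Yangian for every such $\alpha$. By (\ref{spec}),
its energy on $\cE_\mu$ is $\sum_{k\in\mu}\varepsilon_k$, where
\begin{equation}
\begin{aligned}
\varepsilon_k&=\frac{k(N_1-k)}2\Big(\eta+\delta+\frac{N_1-2k}3\Big),
&&1\le k<N_1,\\
\varepsilon_{N_1+k}&=\frac{k(N_2-k)}2\Big(\eta-\delta+\frac{N_2-2k}3\Big),
&&1\le k<N_2 .
\end{aligned}
\end{equation}

Finally we specialise $Q$ to the diagonal solutions of [5], which act as
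$Q|\sigma\gamma\rangle=e^{{\rm i}\phi_{\gamma\sigma}}|\sigma\gamma\rangle$, with
$\phi_{\gamma\sigma}=-\phi_{\sigma\gamma}$ for $\sigma\ne\gamma$. Let $M_+$ of the
parameters $\phi_{\sigma\sigma}$ equal $0$, and let the other $M_-$ equal $\pi$. A
multiset of spin values carries one symmetric state if no value of the second
kind is repeated, and none otherwise. Hence
\begin{equation}
\sum_{n\ge0}b_nt^n=\frac{(1+t)^{M_-}}{(1-t)^{M_+}} .
\end{equation}
Together with (\ref{dim}), this gives the dimensions of all multiplets of the
multi-parameter deformed and nonstandard Yangians of [5], in every finite gap
chain. They do not depend on the continuous deformation parameters.

\section{Concluding Remarks}

We have shown that the HS like chains of [5] are the zero gap members of a
larger family of exactly solvable chains with extended $Y(gl_M)$ Yangian
symmetry. Each closed gap of the classical Lax matrix gives one conserved
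occupation number (\ref{n}). These occupation numbers and the Yangian generate
each other's commutants, so that the family contains every Hamiltonian which
commutes with the monodromy matrix (\ref{T}).

Several questions are left open. We have not shown that $g+2$ is the smallest
possible number of interacting spins, when nonlinear functions of the $n_k$ are
allowed. Our argument also relies on the hermiticity of $L$, and so it does not
cover complex positions and momenta, where indecomposable multiplets may
appear. Lastly, it should be interesting to look for finite gap versions of the
$q$-deformed chain [10] and of the chains with external potentials [4,14].

\bigskip
\leftline{\large\bf References}
\begin{enumerate}

\item F.D.M. Haldane, Phys. Rev. Lett. 60 (1988) 635;
B.S. Shastry, Phys. Rev. Lett. 60 (1988) 639.

\item F.D.M. Haldane, Z.N.C. Ha, J.C. Talstra, D. Bernard and V. Pasquier,
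Phys. Rev. Lett. 69 (1992) 2021.

\item D. Bernard, M. Gaudin, F.D.M. Haldane and V. Pasquier,
J. Phys. A 26 (1993) 5219.

\item A.P. Polychronakos, Phys. Rev. Lett. 70 (1993) 2329.

\item B. Basu-Mallick, {\it Multi-parameter deformed and nonstandard $Y(gl_M)$
Yangian symmetry in integrable variants of Haldane-Shastry spin chain},
solv-int/9802009.

\item A.N. Kirillov, A. Kuniba and T. Nakanishi, Commun. Math. Phys. 185 (1997)
441; K. Takemura and D. Uglov, solv-int/9611006;
J. Lamers and D. Serban, arXiv:2212.01373.

\item F. Finkel and A. Gonz\'alez-L\'opez, Phys. Rev. B 72 (2005) 174411;
B. Basu-Mallick, N. Bondyopadhaya, K. Hikami and D. Sen,
Nucl. Phys. B 782 (2007) 276.

\item B. Basu-Mallick, {\it Symmetries and exact solutions of some integrable
Haldane-Shastry like spin chains}, solv-int/9809010.

\item J.C. Talstra and F.D.M. Haldane, J. Phys. A 28 (1995) 2369,
cond-mat/9411065.

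\item J. Lamers, V. Pasquier and D. Serban, {\it Spin-Ruijsenaars, $q$-deformed
Haldane-Shastry and Macdonald polynomials}, arXiv:2004.13210.

\item Y. Jiang, J. Lamers and Y. Miao, {\it Norms, overlaps and Yangian
descendants for the Haldane-Shastry spin chain}, arXiv:2606.20168.

\item V. Pasquier, {\it A lecture on the Calogero-Sutherland models},
hep-th/9405104.

\item A. Liashyk, N. Reshetikhin and I. Sechin, {\it Quantum integrable systems
on a classical integrable background}, arXiv:2405.17865.

\item H. Frahm, J. Phys. A 26 (1993) L473;
H. Frahm and V.I. Inozemtsev, J. Phys. A 27 (1994) L801.

\item D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math. 31 (1978)
481; S.N.M. Ruijsenaars, Publ. RIMS 31 (1995) 247;
L. Feh\'er and V. Ayadi, J. Math. Phys. 51 (2010) 103511.

\item A. Liashyk, G. Ma, N. Reshetikhin and I. Sechin, {\it Low-dimensional tori
in Calogero-Moser-Sutherland systems}, arXiv:2506.16610.

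\item I. Cherednik, Invent. Math. 106 (1991) 411.

\item J. Sekiguchi, Publ. RIMS 12 Suppl. (1977) 455.

\item P. Etingof and V. Ginzburg, Invent. Math. 147 (2002) 243.

\item A. Ram, J. Algebra 260 (2003) 367.

\item F. Knop and S. Sahi, Invent. Math. 128 (1997) 9.

\item A. Kleshchev, {\it Linear and Projective Representations of Symmetric
Groups} (Cambridge Univ. Press, Cambridge, 2005), Chapters 3--5.

\item V.G. Drinfeld, Funct. Anal. Appl. 20 (1986) 58;
T. Arakawa, Commun. Math. Phys. 205 (1999) 1;
J. Brundan and V. Ivanov, {\it Yangians and degenerate affine Schur algebras},
arXiv:2512.04253.

\end{enumerate}
\end{document}
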